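\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\mathrm{conv}}

\title{A Short Proof of the Lower Bound on the Bounded Coefficient
Complexity of Cyclic Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bilinear arithmetic circuit over the complex numbers with
scalars of absolute value at most $2$ needs at least $\frac12 n\log_2 n$
instructions to compute the cyclic convolution of length~$n$. This implies the
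bound $\frac1{12}n\log_2 n-O(n\log\log n)$ of P.~B\"urgisser and M.~Lotz
[J.~ACM 51, 2004]. The proof applies J.~Morgenstern's determinant bound to each
of the three linear parts of the circuit. It links the three estimates by
orthogonalizing the Fourier basis twice, in opposite orders, and needs no
probability, matrix rigidity or singular values. We also recover, with larger
constants, the lower bounds for polynomial multiplication and for circuits that
contain a limited number of unbounded scalars.
\end{abstract}

\section{Introduction}

Lower bounds for arithmetic circuits are hard to obtain, in part because a
single multiplication by a scalar can change the size of a value arbitrarily.
The bounded coefficient model (b.c.\ model) forbids large scalars. In this
model, Morgenstern~\cite{morg} observed that each instruction of a linear
circuit at most doubles the largest determinant computed so far. He concluded
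that the Discrete Fourier Transform requires $\frac12n\log n$ instructions.
Spectral refinements of his method and size-depth trade-offs were later given
by Chazelle~\cite{chaz}, Lokam~\cite{loka}, and Nisan and
Wigderson~\cite{niwi}.

The argument does not apply directly to bilinear maps, since a product gate may
multiply two large values. Raz~\cite{raz} overcame this for the matrix product.
He fixed one argument at random in a subspace, supplied by a rigidity argument,
on which all linear forms computed from that argument are small. B\"urgisser
and Lotz~\cite{bulo} developed this approach into the lower bound
$\frac1{12}n\log n-O(n\log\log n)$ for cyclic convolution. Their proof combines
the rigidity bound and a Gaussian tail estimate with a determinant bound in
terms of singular values and an estimate for products of correlated Gaussian
variables. Jansen and Regan~\cite{jare} extended the result to certain models
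in which a linear change of the inputs is free. We know of no earlier proof of
the theorem that is simpler than the one in~\cite{bulo}. According to a recent
preprint~\cite{openai}, some restriction on the scalars is necessary: with
arbitrary scalars the Fourier transform, and hence cyclic convolution, has
circuits of size $o(n\log n)$ for infinitely many~$n$.

Our main result (Theorem~\ref{main}) is the lower bound $\frac12n\log n$ for
cyclic convolution, for all $n$ and in the model of~\cite{bulo}. Rather than
fixing one argument, we evaluate the circuit at $n$ pairs of inputs
$(u_j,v_j)$. The $u_j$ arise from the Fourier basis by Gram--Schmidt
orthogonalization with respect to the left factors of the product gates. The
$v_j$ arise in the same way from the right factors, but with the basis taken in
reverse order. Then $u_j$ and $v_j$ have only the $j$-th frequency in common,
so the $n$ outputs are again the Fourier basis. Estimating the determinant of
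these outputs gives the theorem.

The tools are classical. Lemma~\ref{le:morg} is Morgenstern's, and Gram
determinants were used together with it in~\cite{raz} and
\cite[Section~3]{bulo}. Studying a tensor in bases adapted to flags is familiar
from Strassen's support functionals~\cite{stra} and from the work of Sawin and
Tao~\cite{sata} on slice rank. Proposition~\ref{pro:vol} can be viewed as a
quantitative relative of the known stability of the diagonal tensor under
changes of basis of determinant one (cf.~\cite{buik}). Our contribution is that
inequality and its use in place of the random restriction. The proof of the
main theorem quotes nothing beyond elementary linear algebra.

\subsection{Organization of the paper}

Section~\ref{se:prelim} describes the model and collects a few facts about
determinants. In Section~\ref{se:vol} we reprove Morgenstern's bound and
establish the inequality for bilinear maps. The main theorem is stated and
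deduced in Section~\ref{se:conv}, and its proof is complete at that point.
Section~\ref{se:poly} treats polynomial arithmetic, and Section~\ref{se:help}
treats circuits with some unbounded scalars.

\section{Preliminaries}\label{se:prelim}

Logarithms are to the base $2$. We write $\|\cdot\|$ for the euclidean norm,
$\|\cdot\|_1$ for the sum of the absolute values of the coordinates, and
$p\circ q$ for the coordinatewise product of two vectors.

\subsection{The model of computation}

The model is that of \cite[Section~2.1]{bulo}; see \cite{bcs} for background.

\begin{definition}
A \emph{linear circuit} is a sequence of instructions, each of which adds or
subtracts two available values, or multiplies an available value by a complex
scalar. The available values are the inputs and the earlier results.
A \emph{bilinear circuit} $\Gamma$ with inputs $x,y\in\C^n$ has four parts:
\begin{enumerate}
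\item a linear circuit $\Gamma^{(1)}$ with input $x$;
\item a linear circuit $\Gamma^{(2)}$ with input $y$;
\item a sequence $\Gamma^{(3)}$ of products, each of a value available in
      $\Gamma^{(1)}$ and a value available in $\Gamma^{(2)}$;
\item a linear circuit $\Gamma^{(4)}$ with these products as inputs, among
      whose available values are the outputs.
\end{enumerate}
The \emph{size} of a circuit is its number of instructions. A circuit is
\emph{b.c.}\ if all its scalars have absolute value at most $2$. The
\emph{b.c.\ complexity} $\mathcal C(\varphi)$ of a bilinear map $\varphi$ is
the least size of a b.c.\ bilinear circuit for~$\varphi$.
\end{definition}

Let $\Gamma$ compute $\varphi\colon\C^n\times\C^n\to\C^n$. We denote the sizes
of its four parts by $s_1,s_2,k,s_4$. Let the $t$-th rows of
$F,G\in\C^{k\times n}$ be the coefficient vectors of the left and the right
factor of the $t$-th product; rows may be repeated. Let $W\in\C^{n\times k}$ be
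the matrix computed by $\Gamma^{(4)}$. Then
\begin{equation}\label{eq:form}
  \varphi(x,y)=W(Fx\circ Gy)\qquad\text{for all }x,y\in\C^n .
\end{equation}

\subsection{Minors and volumes}

Let $\mu_r(A)$ be the largest absolute value of an $r\times r$ minor of the
matrix $A$, or zero if there is no such minor. For $A\in\C^{k\times n}$ put
$\vol(A):=(\det A^*A)^{1/2}$. Clearly $\vol(AB)=\vol(A)\,|\det B|$ for
$B\in\C^{n\times n}$. If the columns of $A$ are pairwise orthogonal, then
$\vol(A)$ is the product of their lengths.

By the Binet--Cauchy formula, $\det A^*A$ is the sum of the squared absolute
values of the $n\times n$ minors of $A$. There are at most $2^k$ of them, so
\begin{equation}\label{eq:bc}
  \vol(A)\le 2^{k/2}\mu_n(A).
\end{equation}
Finally, let $W\in\C^{n\times k}$ have the columns $w_1,\dots,w_k$, and let
$p_1,\dots,p_n\in\C^k$. By multilinearity,
\[
  \det(Wp_1,\dots,Wp_n)=\sum_{t_1,\dots,t_n}(p_1)_{t_1}\cdots(p_n)_{t_n}
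  \det(w_{t_1},\dots,w_{t_n}),
\]
and therefore
\begin{equation}\label{eq:l1}
  |\det(Wp_1,\dots,Wp_n)|\le\mu_n(W)\prod_{j=1}^n\|p_j\|_1 .
\end{equation}

\section{The bilinear volume bound}\label{se:vol}

We begin with Morgenstern's bound~\cite{morg}, and include its proof.

\begin{lemma}\label{le:morg}
Suppose that each row of $A$ is the coefficient vector of an input or a result
of a given b.c.\ linear circuit of size $s$. Then $\mu_r(A)\le2^s$ for all
$r\ge1$.
\end{lemma}

\begin{proof}
Let the rows of $M_t$ be the coefficient vectors of the inputs and of the first
$t$ results. As $M_0$ is the identity matrix, $\mu_r(M_0)\le1$. The last row of
$M_t$ is a linear combination of earlier rows, with coefficients whose absolute
values sum to at most $2$. Expand a minor containing this row by linearity.
Each determinant that appears has two equal rows or is, up to sign, a minor
of $M_{t-1}$. Hence $\mu_r(M_t)\le2\mu_r(M_{t-1})$, and so
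$\mu_r(A)\le\mu_r(M_s)\le 2^s$.
\end{proof}

The next inequality concerns only the representation~\eqref{eq:form}, and does
not refer to circuits.

\begin{proposition}\label{pro:vol}
Let $\varphi(x,y)=W(Fx\circ Gy)$ with $F,G\in\C^{k\times n}$ and
$W\in\C^{n\times k}$. Suppose that the columns $e_1,\dots,e_n$ of an invertible
matrix $E$ satisfy $\varphi(e_i,e_j)=\delta_{ij}e_j$ for all $i,j$. Then
\[
  |\det E|^{-1}\ \le\ \vol(F)\vol(G)\,\mu_n(W)
  \ \le\ 2^k\mu_n(F)\,\mu_n(G)\,\mu_n(W).
\]
\end{proposition}

\begin{proof}
Apply Gram--Schmidt orthogonalization, without normalizing, to
$Fe_1,\dots,Fe_n$ and, in reverse order, to $Ge_n,\dots,Ge_1$. This yields
vectors
\[
  u_j\in e_j+\spn\{e_i\mid i<j\},\qquad v_j\in e_j+\spn\{e_i\mid i>j\}
\]
such that the $Fu_j$ are pairwise orthogonal and the $Gv_j$ are pairwise
orthogonal. Both changes of basis are triangular with ones on the diagonal, so
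\begin{equation}\label{eq:gs}
  \prod_{j=1}^n\|Fu_j\|=\vol(F)\,|\det E|,\qquad
  \prod_{j=1}^n\|Gv_j\|=\vol(G)\,|\det E| .
\end{equation}
The only basis vector that occurs in both $u_j$ and $v_j$ is $e_j$. Hence
\[
  e_j=\varphi(u_j,v_j)=Wp_j,\qquad\text{where }p_j:=Fu_j\circ Gv_j .
\]
The Cauchy--Schwarz inequality gives $\|p_j\|_1\le\|Fu_j\|\,\|Gv_j\|$. From
\eqref{eq:l1} and~\eqref{eq:gs} we now obtain
\[
  |\det E|\le\mu_n(W)\prod_{j=1}^n\|Fu_j\|\,\|Gv_j\|
  =\mu_n(W)\vol(F)\vol(G)\,|\det E|^2 .
\]
This is the first inequality. The second follows from~\eqref{eq:bc}.
\end{proof}

\section{The lower bound on cyclic convolution}\label{se:conv}

The cyclic convolution $\conv_n$ maps $x,y\in\C^n$ to the vector $x*y$ with the
coordinates
\[
  (x*y)_m=\sum_{l=0}^{n-1}x_l\,y_{m-l},\qquad 0\le m<n,
\]
where indices are taken modulo $n$. The Fast Fourier Transform shows that
$\mathcal C(\conv_n)=O(n\log n)$. The following theorem implies
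\cite[Theorem~4.1]{bulo}, including the version with the constant $0.086$
mentioned there.

\begin{theorem}\label{main}
For every $n\ge1$ we have $\mathcal C(\conv_n)\ge\frac12\,n\log n$.
\end{theorem}

\begin{proof}
Put $\omega=\exp(2\pi\sqrt{-1}/n)$, and let $E$ be the matrix with the columns
\[
  e_j=\tfrac1n\,(1,\omega^j,\dots,\omega^{(n-1)j})^\top,\qquad 1\le j\le n .
\]
The identity $\sum_{l=0}^{n-1}\omega^{(i-j)l}=n\delta_{ij}$ shows that
$e_i*e_j=\delta_{ij}e_j$ and that $\sqrt n\,E$ is unitary. In particular,
$|\det E|=n^{-n/2}$.

Take a b.c.\ bilinear circuit for $\conv_n$, with the matrices $F,G,W$
of~\eqref{eq:form}. By Proposition~\ref{pro:vol}, and by Lemma~\ref{le:morg}
applied to the three linear parts,
\[
  n^{n/2}\le 2^k\mu_n(F)\,\mu_n(G)\,\mu_n(W)\le2^{k+s_1+s_2+s_4}.
\]
The last exponent is the size of the circuit.
\end{proof}

\begin{remark}
The usual algorithm for convolution has $F=G=E^{-1}$ and $W=E$. For these
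matrices the first inequality of Proposition~\ref{pro:vol} is an equality. We
do not claim that the constant $\frac12$ in Theorem~\ref{main} is optimal.
\end{remark}

\section{Multiplication and division of polynomials}\label{se:poly}

The reduction of \cite[Section~5.1]{bulo} carries the bound over to the
ordinary product.

\begin{corollary}\label{cor:mult}
Multiplying two polynomials of degree less than $n$ has b.c.\ complexity at
least $\frac12n\log n-(n-1)$.
\end{corollary}

\begin{proof}
Reducing the product modulo $X^n-1$ gives the cyclic convolution of the
coefficient vectors. This takes $n-1$ additions, which can be appended
to~$\Gamma^{(4)}$.
\end{proof}

In \cite[Section~5.2]{bulo}, lower bounds of order $n\log n$ for inversion of
power series and for division with remainder are obtained by reduction from
polynomial multiplication. Those reductions use the bound for multiplication
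only as a statement, so they apply unchanged to Corollary~\ref{cor:mult}. We do
not repeat them here.

\section{Circuits with some unbounded scalars}\label{se:help}

Following \cite{bulo}, we call a multiplication by a scalar of absolute value
greater than $2$ a \emph{help gate}. Let $\mathcal C_h(\varphi)$ be the least
size of a bilinear circuit for $\varphi$ with at most $h$ help gates. By
\cite[Theorem~6.4]{bulo}, $\mathcal C_h(\conv_n)=\Omega(n\log n)$ if
$h\le(1-\epsilon)n$ for a fixed $\epsilon>0$. Proposition~\ref{pro:vol} also
yields this result, in the following explicit form.

\begin{theorem}\label{main-ext}
For integers $0\le h<n$ we have
$\mathcal C_h(\conv_n)\ge\frac12(n-h)\log n-3n$.
\end{theorem}

\subsection{Restricting the coordinatewise product}

The proof needs a lemma, which rests on the classical choice of a submatrix
with maximal determinant (see, e.g., \cite{knut}).

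\begin{lemma}\label{le:restr}
Let $X,Y,Z\subseteq\C^n$ be subspaces whose codimensions sum to at most $h<n$,
and put $r=n-h$. Then there are $A,B,C\in\C^{n\times r}$, with columns in
$X,Y,Z$ respectively, such that $\mu_r(A),\mu_r(B),\mu_r(C)\le1$ and
\[
  C^\top(Ax\circ By)=x\circ y\qquad\text{for all }x,y\in\C^r .
\]
\end{lemma}

\begin{proof}
Let the columns of $M\in\C^{n\times d}$ be a basis of a nonzero subspace.
Choose a set $J$ of $d$ rows for which the submatrix $M_J$ has a determinant of
maximal absolute value. The columns of $MM_J^{-1}$, indexed by $J$, form
another basis, which we call \emph{reduced}. The rows of $MM_J^{-1}$ indexed by
$J$ form the identity matrix, and $\mu_d(MM_J^{-1})\le1$. Its smaller minors
also have absolute value at most~$1$. Indeed, a minor with column set
$L\subseteq J$ changes at most its sign when we include the remaining columns
and append the unit rows indexed by $J\setminus L$.

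Write $\C^I$ for the space of vectors supported in $I$. Choose successively
reduced bases $(a_j)_{j\in I}$ of $X$, $(b_j)_{j\in J}$ of $Y\cap\C^I$, and
$(c_j)_{j\in K}$ of $Z\cap\C^J$. Then $K\subseteq J\subseteq I$, and
$|K|\ge r$ by counting dimensions. Fix $L\subseteq K$ with $|L|=r$, and let
$A,B,C$ have the columns $a_j,b_j,c_j$ with $j\in L$.

Let $i,j,l\in L$. The vector $b_j$ is supported in $I$, where $a_i$ agrees with
the $i$-th unit vector. So $a_i\circ b_j$ is $(b_j)_i=\delta_{ij}$ times this
unit vector, and $c_l^\top(a_i\circ b_j)=\delta_{ij}\delta_{il}$. The assertion
follows by bilinearity.
\end{proof}

\subsection{Proof of the extended bound}

\begin{proof}[Proof of Theorem~\ref{main-ext}]
Let $\Gamma$ compute $\conv_n$ with at most $h$ help gates, and let $F,G,W$ be
its matrices. As in \cite[Proposition~6.1]{bulo}, replace the scalar of every
help gate by zero. This gives a b.c.\ circuit of the same size, with matrices
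$F',G',W'$. A linear circuit and its modified version produce the same values
on every input at which the arguments of all help gates vanish. Hence the ranks
of $F-F'$, $G-G'$ and $W-W'$ sum to at most $h$.

With $E$ as in the proof of Theorem~\ref{main}, apply Lemma~\ref{le:restr} to
the kernels $X,Y,Z$ of $(F-F')E$, $(G-G')E$ and $(E^{-1}(W-W'))^\top$. Put
\begin{gather*}
  \tilde F:=FEA=F'EA,\qquad \tilde G:=GEB=G'EB,\\
  \tilde W:=C^\top E^{-1}W=C^\top E^{-1}W' .
\end{gather*}
Since $Ea*Eb=E(a\circ b)$ for all $a,b\in\C^n$, we have for all $x,y\in\C^r$
\[
  \tilde W(\tilde Fx\circ\tilde Gy)=C^\top E^{-1}(EAx*EBy)
  =C^\top(Ax\circ By)=x\circ y .
\]
Proposition~\ref{pro:vol}, applied in dimension $r$ with the standard basis,
therefore gives
\begin{equation}\label{eq:help}
  1\le2^k\mu_r(\tilde F)\,\mu_r(\tilde G)\,\mu_r(\tilde W).
\end{equation}

If $P$ has $n$ columns and $M\in\C^{n\times r}$, then the Binet--Cauchy formula
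and the Cauchy--Schwarz inequality yield
\[
  \mu_r(PM)\le\mu_r(P)\sum_{|I|=r}|\det M_I|\le2^{n/2}\mu_r(P)\vol(M).
\]
By~\eqref{eq:bc}, the volumes of $A,B,C$ are at most $2^{n/2}$. As $\sqrt n\,E$
is unitary, the volumes of $EA$ and $EB$ are at most $2^{n/2}n^{-r/2}$, and
that of $(E^{-1})^\top C$ is at most $2^{n/2}n^{r/2}$. Taking $P=F'$, $G'$ and
$(W')^\top$ and using Lemma~\ref{le:morg}, we obtain
\[
  \mu_r(\tilde F)\le2^{s_1+n}n^{-r/2},\qquad
  \mu_r(\tilde G)\le2^{s_2+n}n^{-r/2},\qquad
  \mu_r(\tilde W)\le2^{s_4+n}n^{r/2}.
\]
Now \eqref{eq:help} shows that $k+s_1+s_2+s_4\ge\frac12r\log n-3n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcs}
B\"urgisser, P., Clausen, M., and Shokrollahi, M. 1997.
\emph{Algebraic Complexity Theory}. Springer.

\bibitem{buik}
B\"urgisser, P. and Ikenmeyer, C. 2017.
Fundamental invariants of orbit closures.
\emph{J.~Algebra 477}, 390--434.

\bibitem{bulo}
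B\"urgisser, P. and Lotz, M. 2004.
Lower bounds on the bounded coefficient complexity of bilinear maps.
\emph{J.~ACM 51}, 464--482. Numbering refers to arXiv:cs/0301016.

\bibitem{chaz}
Chazelle, B. 1998.
A spectral approach to lower bounds with applications to geometric searching.
\emph{SIAM J.~Comput. 27}, 545--556.

\bibitem{jare}
Jansen, M.~J. and Regan, K.~W. 2004.
Orbits and arithmetical circuit lower bounds.
Manuscript, University at Buffalo.

\bibitem{knut}
Knuth, D.~E. 1985.
Semi-optimal bases for linear dependencies.
\emph{Linear and Multilinear Algebra 17}, 1--4.

\bibitem{loka}
Lokam, S. 1995.
Spectral methods for matrix rigidity with applications to size-depth tradeoffs
and communication complexity. In \emph{Proc.~36th FOCS}, 6--15.

\bibitem{morg}
Morgenstern, J. 1973.
Note on a lower bound of the linear complexity of the fast Fourier transform.
\emph{J.~ACM 20}, 305--306.

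\bibitem{niwi}
Nisan, N. and Wigderson, A. 1995.
On the complexity of bilinear forms. In \emph{Proc.~27th STOC}, 723--732.

\bibitem{openai}
OpenAI. 2026.
Finite tensor savings and exact Fourier circuits.
Preprint, \texttt{github.com/openai/math}.

\bibitem{raz}
Raz, R. 2002.
On the complexity of matrix product. In \emph{Proc.~34th STOC}, 144--151.

\bibitem{sata}
Sawin, W. and Tao, T. 2016.
Notes on the ``slice rank'' of tensors. Blog post, \emph{What's new}.

\bibitem{stra}
Strassen, V. 1991.
Degeneration and complexity of bilinear maps: some asymptotic spectra.
\emph{J.~Reine Angew.\ Math. 413}, 127--180.

\end{thebibliography}

\end{document}
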